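\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}
\title{\bf Invasion or extinction in bistable equations: a short proof of non-monotonicity with respect to fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a bistable reaction-diffusion equation in $\R^N$ whose initial condition is the indicator function of a bounded set. Alfaro, Hamel and Roques proved that, of two sets with the same measure, the one with the larger Fraenkel asymmetry may lead to invasion while the other leads to extinction. We give a short proof of this theorem in every dimension, without threshold solutions, homogenization or perturbation arguments. Apart from the classical invasion from large balls, it needs one comparison with the heat equation and an exact formula for the asymmetry of a scattered set. The construction also allows the measure and the asymmetry to be prescribed in an explicit range.
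\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{intro}

We study the fate, as $t\to+\infty$, of the solution of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu=\Delta u+f(u), & t>0,\ x\in\R^N,\\[3pt]
u(0,x)=\mathds{1}_E(x), & x\in\R^N,
\end{array}\right.
\end{equation}
where $N\ge1$ and $E\subset\R^N$ is a bounded Borel set. The reaction term $f\in C^1([0,1])$ is bistable, in the sense that, for some $\theta\in(0,1)$,
\begin{equation}\label{bistable}
f(0)=f(1)=0,\quad f<0\hbox{ in }(0,\theta),\quad f>0\hbox{ in }(\theta,1),\quad\int_0^1f(s)\,ds>0.
\end{equation}
These are the hypotheses of~\cite{ahr}, without the sign conditions on $f'(0)$, $f'(\theta)$ and $f'(1)$, which we do not need. Problem~\eqref{eq} has a unique solution with values in $[0,1]$, and the comparison principle applies to it. We speak of \emph{invasion} when $u(t,\cdot)\to1$ locally uniformly in $\R^N$ as $t\to+\infty$, and of \emph{extinction} when $u(t,\cdot)\to0$ uniformly in $\R^N$.

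\subsubsection*{Some notations}

We write $\lambda$ for the Lebesgue measure, $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r:=B_r(0)$. The first coordinate of $x\in\R^N$ is $x_1$, and $e:=(1,0,\dots,0)$. We set $M:=\max_{[0,1]}|f'|$, so that $f(s)\le Ms$ in $[0,1]$.

\subsubsection*{Some earlier results}

The only result on the dynamics of~\eqref{eq} that we use without proof is due to Aronson and Weinberger~\cite{aw} (see also~\cite[Section~1]{hr}, where it is stated under~\eqref{bistable}):
\begin{equation}\label{AW}
\hbox{\it there is $m_0>0$ such that every ball of measure at least $m_0$ leads to invasion.}
\end{equation}
Small balls, in contrast, lead to extinction. That a single critical size separates the two regimes is a deeper fact. It was proved by Zlato\v{s}~\cite{z} for intervals, and extended to general increasing families of initial conditions by Du and Matano~\cite{dm} for $N=1$ and by Pol\'a\v{c}ik~\cite{p} for all $N$.

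Less is known about sets that are not ordered by inclusion. Unions of two intervals were studied in~\cite{grh,n}. Alfaro, Hamel and Roques~\cite{ahr} measured the fragmentation of a set by an index $\delta_1$, equal to half its Fraenkel asymmetry. Their main theorem says that, at fixed measure, a more fragmented set may lead to invasion and a less fragmented one to extinction. They gave two proofs. The first homogenizes two finely perforated balls of nearly critical size. The second, for $N\ge2$, compares a nearly critical cube with the intersection of a cube and a ball. Both rely on the sharp threshold theorem, on the stability of invasion and extinction under perturbation, and on the weak interaction of distant components.

More recently, Alfaro, Du, Hamel and Roques~\cite{adhr} showed for $N=1$ that fragmenting an interval can turn extinction into invasion. Their result concerns large multiples of indicator functions, for reaction terms with strong absorption above $1$, and it does not contain the theorem of~\cite{ahr}.

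\subsubsection*{Goal and outline of the paper}

Our aim is to prove the theorem of~\cite{ahr} with no analysis near a threshold. The idea is that, for a union of many distant copies of one piece, the index $\delta_1$ depends on the number of copies and not on the shape of the piece. It is then enough to compare $2n$ copies of a large ball with $n$ copies of a sparse set of twice its measure.

The formula for $\delta_1$ is stated in Section~\ref{sec2}, and the results on the dynamics in Section~\ref{sec3}. Section~\ref{sec4} contains the proofs, which use no result of~\cite{ahr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The fragmentation index of scattered sets}\label{sec2}

Let $E$ be a bounded non-negligible Borel set, and define $R_E>0$ by $\lambda(B_{R_E})=\lambda(E)$. The index of~\cite{ahr} is
\begin{equation}\label{defdelta}
\delta_1(E):=\inf_{x\in\R^N}\frac{\|\mathds{1}_E-\mathds{1}_{B_{R_E}(x)}\|_{L^1(\R^N)}}{2\lambda(E)}=1-\sup_{x\in\R^N}\frac{\lambda(E\cap B_{R_E}(x))}{\lambda(E)}.
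\end{equation}
It can be computed exactly when $E$ consists of distant pieces, each of which fits in a ball of radius $R_E$.

\begin{proposition}\label{proindex}
Let $R>0$ and $L\ge4R$. Let $K_1,\dots,K_n$ be Borel subsets of $B_R$, not necessarily distinct, with $\lambda(K_1)+\dots+\lambda(K_n)=\lambda(B_R)$. Then the set $E:=\bigcup_{j=1}^n(K_j+jLe)$ satisfies
$$\lambda(E)=\lambda(B_R)\quad\hbox{and}\quad\delta_1(E)=1-\max_{1\le j\le n}\frac{\lambda(K_j)}{\lambda(B_R)}.$$
In particular, $\delta_1(E)=1-1/n$ if $K_1=\dots=K_n$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Initial fragmentation and large-time behavior}\label{sec3}

Let $\mathcal{I}$ and $\mathcal{E}$ be the classes of bounded non-negligible Borel sets that lead to invasion and to extinction, respectively. Both are invariant under translations. By~\eqref{AW} and the comparison principle, a bounded Borel set belongs to $\mathcal{I}$ as soon as it contains a ball of measure $m_0$.

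Our sets in $\mathcal{E}$ will be cut out of the periodic union of slabs
$$S_{\alpha,h}:=\bigcup_{j\in\Z}\big\{x\in\R^N:\ jh<x_1<(j+\alpha)h\big\},$$
which has period $h>0$ and density $\alpha\in(0,1)$.

\begin{proposition}\label{proext}
If $\alpha\,(1+\sqrt{h})\exp(Mh)<\theta$, then every bounded non-negligible Borel subset of $S_{\alpha,h}$ belongs to $\mathcal{E}$.
\end{proposition}

This is a standard comparison with the heat equation. The same argument is given by Hamel and Rossi~\cite[Section~2]{hr} for a periodic union of small balls. What matters here is that the measure of the subset is not restricted.

We can now state the main result, which is~\cite[Theorem~3.6]{ahr}.

\begin{theorem}[Alfaro, Hamel, Roques]\label{th1}
Let $N\ge1$ and let $f$ satisfy~\eqref{bistable}. Then one can find $E_1\in\mathcal{I}$ and $E_2\in\mathcal{E}$ with
$$\lambda(E_1)=\lambda(E_2)\quad\hbox{and}\quad0<\delta_1(E_2)<\delta_1(E_1).$$
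\end{theorem}

Two features of our sets already occur in~\cite{ahr}. Both proofs there use a distant component to adjust the measure, and it is noted after~\cite[Proposition~3.3]{ahr} that a union of many large balls belongs to $\mathcal{I}$ and can have an index close to $1$. The new step is to compare such a union with copies of a sparse set, through Proposition~\ref{proindex}.

The same two propositions give a more precise statement.

\begin{theorem}\label{th2}
Let $m>0$ and $d\in(0,1)$.
\begin{itemize}
\item[(i)] If $d\le1-m_0/m$, there is $E\in\mathcal{I}$ with $\lambda(E)=m$ and $\delta_1(E)=d$.
\item[(ii)] If $d>1-\theta$, there is $E\in\mathcal{E}$ with $\lambda(E)=m$ and $\delta_1(E)=d$.
\end{itemize}
\end{theorem}

Thus, for every $m>m_0/\theta$, each value of the index in $(1-\theta,1-m_0/m]$ is compatible with both outcomes among sets of measure $m$. In particular, invasion and extinction can alternate infinitely often along a sequence of equimeasurable sets with increasing indices.

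The range of indices in which we obtain both outcomes is complementary to that of the first proof in~\cite{ahr}, whose two sets have indices close to an arbitrary number in $(0,1-\theta)$. The mechanism also differs from that of~\cite{adhr}. We use the fact that $\delta_1$ ignores how the mass is arranged at scales much smaller than $R_E$, and we make no claim that fragmenting a ball can favor invasion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the main results}\label{sec4}

\subsection{Scattered sets and sparse sets: proofs of Propositions~\ref{proindex} and~\ref{proext}}

\begin{proof}[Proof of Proposition~$\ref{proindex}$]
The piece $K_j+jLe$ lies in the ball $B_R(jLe)$, and the centers of these balls are at least $4R$ apart. Hence the pieces are disjoint, $\lambda(E)=\lambda(B_R)$ and $R_E=R$. For the same reason, an open ball of radius $R$ meets at most one piece. Since each piece is contained in such a ball, we get $\sup_x\lambda(E\cap B_R(x))=\max_j\lambda(K_j)$, and~\eqref{defdelta} gives the formula.
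\end{proof}

\begin{proof}[Proof of Proposition~$\ref{proext}$]
Let $g(s):=(4\pi h)^{-1/2}\exp(-s^2/(4h))$ be the one-dimensional heat kernel at time $h$, and let $z\in\R$. For $0<\tau<g(0)$, the set $\{g>\tau\}$ is an interval. If $\ell(\tau)$ is its length, it contains at most $\ell(\tau)/h+1$ points of $z+h\Z$. Integrating in $\tau$ yields
$$\sum_{j\in\Z}g(z-jh)\le\frac1h\int_\R g(s)\,ds+g(0)\le\frac{1+\sqrt h}{h}.$$
Now let $u$ solve~\eqref{eq} with $E\subset S_{\alpha,h}$. Since $f(u)\le Mu$, the function $\exp(-Mt)\,u$ lies below the solution of the heat equation starting from $\mathds{1}_{S_{\alpha,h}}$, which depends only on $t$ and $x_1$. Therefore, for all $x\in\R^N$,
$$u(h,x)\le\exp(Mh)\int_0^{\alpha h}\sum_{j\in\Z}g(x_1-s-jh)\,ds\le\alpha\,(1+\sqrt h)\exp(Mh)=:\xi_0<\theta.$$
By comparison, $0\le u(h+t,\cdot)\le\xi(t)$ for $t\ge0$, where $\xi'=f(\xi)$ and $\xi(0)=\xi_0$. As $f(0)=0$ and $f<0$ in $(0,\theta)$, we have $\xi(t)\to0$ as $t\to+\infty$. Thus $E\in\mathcal{E}$.
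\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

\begin{proof}
Let $S:=S_{\alpha,1}$ with $\alpha:=\theta\exp(-M)/3$, so that Proposition~\ref{proext} applies. Let $B$ be a ball of measure $m_0$. The function $r\mapsto\lambda(S\cap B_r)$ is continuous and goes from $0$ to $+\infty$, so there is a bounded Borel set $K\subset S$ of measure $2m_0$. Take an integer $n\ge2$ so large that the ball $B_R$ of measure $2nm_0$ contains both $B$ and $K$. Take an integer $L\ge4R$, and set
$$E_1:=\bigcup_{j=1}^{2n}(B+jLe)\quad\hbox{and}\quad E_2:=\bigcup_{j=1}^{n}(K+jLe).$$
By Proposition~\ref{proindex}, both sets have measure $2nm_0$, and
$$0<\delta_1(E_2)=1-\frac1n<1-\frac1{2n}=\delta_1(E_1).$$
The set $E_1$ contains a ball of measure $m_0$, so $E_1\in\mathcal{I}$. Since $S+Le=S$, the set $E_2$ is contained in $S$, so $E_2\in\mathcal{E}$ by Proposition~\ref{proext}.
\end{proof}

\subsection{Prescribed measure and index: proof of Theorem~\ref{th2}}

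\begin{proof}
Put $\alpha:=1-d\in(0,1)$, define $R$ by $\lambda(B_R)=m$, and fix an integer $n\ge1/\alpha$. Then $n\ge2$ and $(1-\alpha)/(n-1)\le\alpha$. Given a Borel set $K\subset B_R$ of measure $\alpha m$, we can therefore choose $r>0$ such that $K':=K\cap B_r$ has measure $(1-\alpha)m/(n-1)$. By Proposition~\ref{proindex}, for every $L\ge4R$ the set
$$E:=(K+Le)\cup\bigcup_{j=2}^n(K'+jLe)$$
has measure $m$ and index $1-\alpha=d$. It remains to choose $K$ and $L$.

In case~(i), let $K$ be the ball of measure $\alpha m$ centered at the origin, and let $L:=4R$. Since $\alpha m\ge m_0$, we have $E\in\mathcal{I}$.

In case~(ii), we have $\alpha<\theta$, so Proposition~\ref{proext} applies to $S:=S_{\alpha,h}$ for some small $h>0$. The function $a\mapsto\lambda((S+ae)\cap B_R)$ is continuous, and by Fubini's theorem its mean over $(0,h)$ is $\alpha m$. Hence $K:=(S+ae)\cap B_R$ has measure $\alpha m$ for some $a$. Let $L\ge4R$ be an integer multiple of $h$. Then $E-ae\subset S$, and so $E\in\mathcal{E}$.
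\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
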